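\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CIG}{\mathcal{CIG}}
\newcommand{\SCIG}{\mathcal{SCIG}}
\newcommand{\cx}{\mathcal X}
\newcommand{\cp}{\mathcal P}
\newcommand{\ck}{\mathcal K}
\newcommand{\cq}{\mathcal Q}
\DeclareMathOperator{\cig}{cig}
\DeclareMathOperator{\scig}{scig}
\DeclareMathOperator{\rep}{rep}

\title{Quasi-planarity, foldings, and iterated string graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a graph is quasi-isometric to a planar graph if and only if it arises from a planar graph by finitely many applications of a single operation: passing to the intersection graph of a cover by connected subgraphs. This removes the subdivisions from a theorem of Georgakopoulos \& Molinari, solving a problem of theirs. Moreover, for every finite or countable graph, the least number of applications equals, up to universal constant factors, the least distortion with which it embeds into a planar graph. If subdivisions are allowed, the number becomes logarithmic in the distortion.

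The same results hold for $K_t$-minor-free graphs ($t\ge4$) and for graphs of bounded genus, and the characterisation with subdivisions holds for every proper minor-closed class. To this end we give a self-contained proof of the minor-free analogue, announced by Davies, of the theorem that string graphs are quasi-planar.
\end{abstract}

\section{Introduction}

A recurring aim of coarse graph theory \cite{GP} is to describe, in combinatorial terms, the graphs that are quasi-isometric to a member of a given class. The \emph{quasi-planar} graphs, for which this class is the class $\cp$ of planar graphs, are a central case. In this paper we show that one operation generates exactly these graphs from $\cp$, and that the number of times it has to be applied measures how far a graph is from being planar in the metric sense.

A \emph{cover} of a graph $H$ is a family of connected subgraphs which together contain all vertices and edges of $H$. The intersection graph of such a family is a \emph{cover-intersection graph} of $H$. If $H$ is planar, it is a string graph. The geometry of string graphs was determined by Davies and, for finite graphs, independently by Chang, Conroy, Tan \& Zheng.

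\begin{theorem}[\cite{CCTZ,Davies}]\label{thm:Davies}
There are constants $M,A$ such that each countable string graph admits an $(M,A)$-quasi-isometry to a planar graph.
\end{theorem}

Georgakopoulos \& Molinari \cite{GM} turned this into a characterisation by iterating. For a class (or a single graph) $\cx$, let $\CIG^n(\cx)$ consist of the graphs obtained from a member of $\cx$ by passing to a cover-intersection graph $n$ times. The members of $\bigcup_n\CIG^n(\cp)$ are the \emph{iterated string graphs}. The class $\SCIG^n(\cx)$ is defined in the same way, except that before each of the $n$ steps every edge may be replaced by a path of length at most $3$.

\begin{theorem}[{\cite[Theorem 1.7]{GM}}]\label{thm:GM}
The quasi-planar graphs are exactly the members of $\bigcup_n\SCIG^n(\cp)$.
\end{theorem}

They asked whether the subdivisions can be avoided, and suspected that they cannot. It was left open even whether all finite graphs are iterated string graphs \cite[Problem 7.1]{GM}. Our main result answers both questions in the affirmative.

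\begin{theorem}\label{thm:main}
A graph is quasi-planar if and only if it is an iterated string graph.
\end{theorem}

We also determine the number of iterations, for each individual graph, up to a constant factor. Let $\cig_\cx(G)$ be the least $n\ge1$ with $G\in\CIG^n(\cx)$, and let $\scig_\cx(G)$ be the least $n\ge1$ with $G\in\SCIG^n(\cx)$. The \emph{distortion} $D_\cx(G)$ is the infimum of the numbers $D\ge1$ for which there are $H\in\cx$, $\lambda>0$ and $f:V(G)\to V(H)$ with
\begin{equation}\label{eq:distortion}
\lambda\, d_G(g,h)\le d_H(f(g),f(h))\le D\lambda\, d_G(g,h)\qquad\text{for all }g,h\in V(G).
\end{equation}
Each of these parameters is $\infty$ if there is no admissible value.

\begin{theorem}\label{thm:quant}
There is a universal constant $c$ such that every graph $G$ satisfies
\[
\frac{D_\cp(G)}{c}\le\cig_\cp(G)\le 20\,D_\cp(G)
\qquad\text{and}\qquad
\log_3\frac{D_\cp(G)}{c}\le\scig_\cp(G)\le4\log_2D_\cp(G)+9 .
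\]
\end{theorem}

Thus subdivisions produce no new graphs, but they speed up the process exponentially. For comparison, the proof of Theorem~\ref{thm:GM} in \cite{GM} uses a number of steps that is linear in the bi-Lipschitz constant. Theorem~\ref{thm:quant} is also the form that Theorem~\ref{thm:main} takes for families of finite graphs.

\subsection{Generalisation to minor-closed classes}

A minor-closed class is \emph{proper} if it omits some finite graph. We call a class \emph{flexible} if it is closed under taking subgraphs, subdividing edges, and attaching cycles (see Section~\ref{sec:graphs}). Examples are the classes defined by excluding finite $3$-connected minors, such as $\cp$ and the $K_t$-minor-free graphs for $t\ge4$. Further examples are the graphs whose finite subgraphs embed into a given surface, and the graphs of tree-width at most $w$, for $w\ge2$.

\begin{theorem}\label{thm:general}
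Let $\cx$ be a proper minor-closed class, and choose $t$ with $K_t\notin\cx$.
\begin{enumerate}[label=\rm(\roman*)]
\item A graph $G$ is quasi-isometric to a member of $\cx$ if and only if $\scig_\cx(G)<\infty$.
\item If $\cx$ is flexible, then this is also equivalent to $\cig_\cx(G)<\infty$. Moreover, the inequalities of Theorem~\ref{thm:quant} then hold with $\cx$ in place of $\cp$, for some $c$ depending only on $t$.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:quant} are the case $\cx=\cp$. Some hypothesis is needed in (ii): as observed in \cite{GM}, not every quasi-tree is an iterated cover-intersection graph of a tree.

It was pointed out in \cite{GM} that (i) would follow from a minor-free version of Theorem~\ref{thm:Davies}. We prove that version in the following form.

\begin{theorem}\label{thm:minor}
For every $t$ there are $M,A$ such that each cover-intersection graph of a $K_t$-minor-free graph $H$ is $(M,A)$-quasi-isometric to a contraction minor of $H$.
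\end{theorem}

At the end of the introduction of \cite{Davies}, Davies announces a version of Theorem~\ref{thm:Davies} for minor-free graphs as forthcoming work, so we claim no priority for the statement. We are not aware of a publicly available proof. Ours adapts the buffered cop decomposition of Chang, Conroy, Le, Milenkovi\'c, Solomon \& Than \cite{CCLMST}, and does not use Theorem~\ref{thm:Davies}.

\subsection{Counting iterations}

The link between iterations and distortion is a relaxed kind of intersection model. A \emph{$k$-representation} of $G$ in $H$ is a family $(R_g)_{g\in V(G)}$ of connected subgraphs of $H$ such that
\begin{enumerate}[label=\rm(R\arabic*)]
\item\label{R1} if $gh\in E(G)$, then $R_g$ meets $R_h$; and
\item\label{R2} if $R_g$ meets $R_h$, then $d_G(g,h)\le k$.
\end{enumerate}
Let $\rep_\cx(G)$ be the least integer $k\ge1$ such that $G$ has a $k$-representation in a member of $\cx$, or $\infty$ if there is none. The following result involves no excluded minor.

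\begin{theorem}\label{thm:rep}
Let $\cx$ be a class closed under taking subgraphs, let $G$ be a graph, and put $k=\rep_\cx(G)$. Then
\[
\log_3(k/4)\le\scig_\cx(G)\le4\lceil\log_2k\rceil+1 .
\]
If $\cx$ is flexible, then also
\[
k\le\cig_\cx(G)\le 9k+2 .
\]
\end{theorem}

The last inequality is the heart of Theorem~\ref{thm:main}. The edge-sliding technique of \cite{GM} moves and deletes edges, and it uses subdivisions to do so. We only ever identify vertices. We start from a graph in $\cx$ which maps onto $G$ and carries a separate cycle for every short closed walk of $G$. We then \emph{fold} this graph onto $G$, in the spirit of Stallings \cite{Stallings}. Arbitrarily many simultaneous folds cost just two iterations, and $O(k)$ rounds of folds suffice; see Section~\ref{sec:fold}.

\subsection{Coarsely contraction closed classes}

A class $\cx$ is \emph{coarsely contraction closed} \cite{GM} if being quasi-isometric to a member of $\cx$ is inherited by contraction minors. This was proved for $\cp$ in \cite[Theorem 1.2]{GM}, and the authors hoped that it extends to minor-closed classes. It does:

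\begin{corollary}
Every proper minor-closed class $\cx$ is coarsely contraction closed.
\end{corollary}
\begin{proof}
By Theorems \ref{thm:general} and \ref{thm:rep}, a graph $G$ is quasi-isometric to a member of $\cx$ exactly when $\rep_\cx(G)<\infty$. Contractions do not increase $\rep_\cx$, by Lemma~\ref{lem:ops} below.
\end{proof}

\section{Preliminaries}

All graphs are simple, non-empty and countable (possibly finite). Covers are countable indexed families.

\subsection{Graphs}\label{sec:graphs}

The \emph{intersection graph} of a family $(H_i)_{i\in I}$ of subgraphs has vertex set $I$, with distinct $i,j$ adjacent when $H_i$ and $H_j$ have a common vertex. A vertex set is \emph{connected} if it induces a connected subgraph. A \emph{neighbour} of a vertex set $C$ is a vertex outside $C$ which is adjacent to a vertex of $C$.

If $\ck$ is a partition of $V(H)$ into connected sets, then $H/\ck$ denotes the graph on $\ck$ in which two parts are adjacent when an edge of $H$ joins them. The graphs $H/\ck$ are the \emph{contraction minors} of $H$, and a \emph{minor} is a contraction minor of a subgraph.

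To \emph{attach a cycle} at a vertex $x$ is to add a cycle through $x$ all of whose other vertices are new. In the definition of a flexible class we allow countably many cycles to be attached at once, and any set of edges to be subdivided at once.

In a \emph{walk} $v_0\dots v_\ell$ of length $\ell$ we allow consecutive vertices to be equal as well as adjacent, so a walk can be padded to any greater length. A \emph{morphism} $X\to Y$ is a map $V(X)\to V(Y)$ sending adjacent vertices to equal or adjacent ones. It sends walks to walks.

\subsection{Distances}

The graph distance $d_G$ takes the value $\infty$ between different components. We write $B_G(g,r)$ for the set of vertices within distance $r$ of $g$. The power $G^k$ is obtained by joining all distinct vertices of $G$ at distance at most $k$. A map $f:V(G)\to V(H)$ is an \emph{$(M,A)$-quasi-isometry}, where $M\ge1$ and $A\ge0$, if every vertex of $H$ is within distance $A$ of its image and
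\[
M^{-1}d_G(g,h)-A\le d_H(f(g),f(h))\le M\,d_G(g,h)+A\qquad\text{for all }g,h\in V(G).
\]

\subsection{Representations}

Given a $k$-representation $(R_g)$ in $H$, we may replace $H$ by its subgraph $\bigcup_gR_g$, and so assume that the representation is a cover of $H$. The cover-intersection graphs of $H$ are precisely the graphs having a $1$-representation which covers $H$.

\begin{lemma}\label{lem:balls}
For every class $\cx$ we have $\rep_\cx(G)\le2D_\cx(G)$. If $G$ has an $(M,A)$-quasi-isometry to a member of $\cx$, then $\rep_\cx(G)\le M(2M+3A)$.
\end{lemma}
\begin{proof}
Let $f:V(G)\to V(H)$ be a map as in \eqref{eq:distortion}, or an $(M,A)$-quasi-isometry. Put $p=D\lambda$ or $p=M+A$, respectively, and let $R_g$ be the subgraph induced by $B_H(f(g),p)$. If $gh\in E(G)$, then $f(h)$ lies in both $R_g$ and $R_h$. If $R_g$ meets $R_h$, then $d_H(f(g),f(h))\le2p$. Hence $d_G(g,h)\le2D$ in the first case, and $d_G(g,h)\le M(2p+A)$ in the second.
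\end{proof}

\begin{lemma}\label{lem:ops}
Suppose that $Y$ has a $k$-representation in $H$. Then
\begin{enumerate}[label=\rm(\roman*)]
\item every contraction minor of $Y$ has a $k$-representation in $H$;
\item every cover-intersection graph of $Y$ has a $(k+1)$-representation in $H$; and
\item every graph $Y'$ obtained by replacing the edges of $Y$ by paths of length at most $3$ has a $(3k+2)$-representation in $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(R_y)$ be the given representation. For a connected subgraph or vertex set $T$ of $Y$, the union $R(T)$ of the $R_y$ with $y\in T$ is connected, by \ref{R1}. For (i), represent each part $T$ by $R(T)$, and note that contraction does not increase distances.

For (ii), let $G$ be the intersection graph of a cover $(Y_g)$ of $Y$, and represent $g$ by $R(Y_g)$. Then \ref{R1} is clear. If $R(Y_g)$ meets $R(Y_h)$, then $Y$ contains a path of length at most $k$ from $Y_g$ to $Y_h$. Each of its edges lies in a member of the cover, and so $d_G(g,h)\le k+1$.

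For (iii), let $p:Y'\to Y$ fix the original vertices and send each new vertex to an adjacent original one. Represent $y$ by $R_{p(y)}$. As $p$ is a morphism, \ref{R1} holds. Since $d_{Y'}(y,z)\le3d_Y(p(y),p(z))+2$, so does \ref{R2}.
\end{proof}

\section{Proof of Theorem \ref{thm:minor}}\label{sec:minor}

Throughout this section, $H$ is a $K_t$-minor-free graph, where $t\ge2$, with a fixed cover. A \emph{thread} is a path, possibly trivial, which is contained in a member of the cover. Thus all edges are threads, and so are all subpaths of threads.

For $U\subseteq V(H)$ and $u,v\in U$, let $\delta_U(u,v)$ be the least $\ell$ for which there is a sequence $u=x_0,\dots,x_\ell=v$ such that any two consecutive terms are the ends of a thread in $H[U]$. This is a metric on $U$, possibly with infinite values, and it is finite if $U$ is connected. A shortest such sequence is a \emph{$\delta_U$-geodesic}; it satisfies $\delta_U(x_i,x_j)=|i-j|$. We put $\delta=\delta_{V(H)}$. Clearly,
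\begin{equation}\label{eq:mono}
\delta_{U'}(u,v)\le\delta_U(u,v)\qquad\text{whenever }u,v\in U\subseteq U'.
\end{equation}
We will use the constants
\[
\rho_i=(20t)^{t-i}\quad(1\le i\le t-1),\qquad a=2\rho_1,\qquad \beta=t(a+2),\qquad b=(\beta+1)^{t-1}.
\]

As in the planar case \cite{CCTZ,Davies}, the task is to find a suitable partition of $H$.

\begin{proposition}\label{prop:partition}
There is a partition $\ck$ of $V(H)$ into connected sets, called \emph{clusters}, such that
\begin{enumerate}[label=\rm(P\arabic*)]
\item\label{P1} every cluster has $\delta$-diameter at most $a$; and
\item\label{P2} the clusters containing the two ends of any thread are at distance at most $b$ in $H/\ck$.
\end{enumerate}
\end{proposition}

We first deduce the following statement, whose case $k=1$ gives Theorem~\ref{thm:minor}.

\begin{corollary}\label{cor:qi}
Suppose that the cover of $H$ is a $k$-representation $(R_g)$ of a graph $G$. For each $g$, let $f(g)$ be a cluster meeting $R_g$. Then every cluster is within distance $b$ of the image of $f$ in $H/\ck$, and
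\[
\frac{d_G(g,h)}{k(a+1)}-1\le d_{H/\ck}(f(g),f(h))\le2b\,d_G(g,h)\qquad\text{for all }g,h\in V(G).
\]
\end{corollary}
\begin{proof}
Any two vertices of $R_g$ are the ends of a thread. By \ref{P2}, every cluster meeting $R_g$ is therefore within distance $b$ of $f(g)$. This gives the first assertion and, together with \ref{R1}, the upper bound.

Now let $d_{H/\ck}(f(g),f(h))=\ell<\infty$, and pick $u\in R_g\cap f(g)$ and $v\in R_h\cap f(h)$. By \ref{P1} we have $\delta(u,v)\le(\ell+1)a+\ell$. Each thread lies in a member of the representation, so \ref{R2} yields $d_G(g,h)\le k(\delta(u,v)+1)\le k(a+1)(\ell+1)$.
\end{proof}

Our proof of Proposition~\ref{prop:partition} follows the plan of \cite{CCLMST}, which treats edge-weighted graphs and builds on the cop decompositions of Andreae \cite{Andreae} and Abraham et al.\ \cite{AGGNT}. One grows pairwise adjacent `supernodes' around geodesics. Whenever one of them is cut off from a part of the graph, the others absorb a buffer zone there. In \cite{CCLMST} the buffer is divided among them by a Voronoi rule. As explained in \cite{CCTZ}, that rule is not available for metrics such as $\delta$, because threads may cross. We replace it by the next lemma. The resulting multiplicative loss is controlled by the radii $\rho_i$.

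\subsection{A substitute for Voronoi cells}

A \emph{skeleton} in $U$ is the set of terms of at most $t$ many $\delta_U$-geodesics. The following proof proceeds colour by colour, as is common in the study of asymptotic dimension.

\begin{lemma}\label{lem:absorb}
Let $\Sigma$ be a skeleton in $U$, let $F\subseteq V(H)$, and let $\sigma\ge1$ be an integer. Let $\cq$ be a set of paths in $H[U]$, each of which meets $F$ and lies in the $\delta_U$-ball of radius $\sigma$ around some vertex of $\Sigma$. Let $N$ be the set of vertices on these paths. Then there is a map $\pi:N\to N\cap F$ which fixes $N\cap F$ pointwise, has connected fibres, and satisfies $\delta_U(z,\pi(z))\le8t\sigma$ for all $z\in N$.
\end{lemma}
\begin{proof}
Cut each geodesic of $\Sigma$ into \emph{blocks} of $2\sigma$ consecutive terms, the last block possibly being shorter. Colour its blocks alternately, with two colours reserved for that geodesic. This uses colours from $\{1,\dots,2t\}$, and distinct blocks of the same colour are at $\delta_U$-distance more than $2\sigma$.

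For a block $B$, let $N_B$ be the union of the vertex sets of those paths of $\cq$ that lie in the ball of radius $\sigma$ around a vertex of $B$. The sets $N_B$ have union $N$, each has $\delta_U$-diameter at most $4\sigma$, and those of any one colour are disjoint.

Let $F_i$ be the union of $N\cap F$ and all $N_B$ of colour at most $i$. We define $\pi$ on $F_0,F_1,\dots,F_{2t}=N$ in turn, so that on $F_i$ it has connected fibres and moves each vertex by at most $4\sigma i$. On $F_0$ take the identity. Now let $B$ have colour $i$, and let $L$ be a component of $H[N_B\setminus F_{i-1}]$. Some path in $H[N_B]$ leads from $L$ to $F_0$. Its first vertex $w$ outside $L$ lies in $N_B\cap F_{i-1}$. Map all of $L$ to $\pi(w)$. The sets $L$ treated for colour $i$ are disjoint, so this is well defined. Fibres stay connected because $w$ is a neighbour of $L$, and $\delta_U(z,w)\le4\sigma$ for all $z\in L$.
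\end{proof}

\subsection{Constructing the clusters}

Fix an enumeration of $V(H)$. In rounds $1,2,\dots$ we \emph{assign} vertices $z$ to \emph{centres} $\gamma(z)$, and we never change an assignment. The clusters are the non-empty fibres of $\gamma$. Along the way we create \emph{supernodes}. A supernode $\eta$ consists of a \emph{domain} $U_\eta\subseteq V(H)$ and a skeleton $\Sigma_\eta$ in $U_\eta$, both fixed at its creation. The skeletons will be disjoint, and their vertices are the centres. We say that $\eta$ \emph{owns} $z$ if $\gamma(z)\in\Sigma_\eta$.

A \emph{room} is the vertex set of a component of the graph induced by the vertices that are unassigned at the start of a round. Every room $C$ carries a \emph{list} $(\eta_1,\dots,\eta_m)$ of supernodes, in order of creation. When $C$ is understood we write $U_i,\Sigma_i$ for $U_{\eta_i},\Sigma_{\eta_i}$. We maintain the following invariants, the last two for every room $C$.
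\begin{enumerate}[label=\rm(I\arabic*)]
\item\label{I1} Every cluster is connected, and so is the set of vertices owned by any one supernode. If $\eta$ owns $z$, then $z\in U_\eta$ and $\delta_{U_\eta}(z,\gamma(z))\le\rho_1$.
\item\label{I2} We have $U_1\supseteq\dots\supseteq U_m\supseteq C$. For $i\ne j$, some edge joins a vertex owned by $\eta_i$ to a vertex owned by $\eta_j$.
\item\label{I3} Every neighbour $w$ of $C$ is owned by some $\eta_i$, and then $\delta_{U_i}(w,\gamma(w))\le\rho_i$.
\end{enumerate}
By \ref{I1} and \ref{I2}, the sets owned by $\eta_1,\dots,\eta_m$ are the branch sets of a $K_m$ minor, so $m\le t-1$.

Initially no vertex is assigned and all lists are empty. In each round we make one of the following two moves in every room $C$. A move only assigns vertices of $C$, so different rooms do not interfere. It also updates the list of $C$, and the new rooms inside $C$ inherit the updated list.

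\medskip
\textbf{Creation.} Suppose that every $\eta_i$ owns a neighbour of $C$; this includes the case $m=0$. Let $v$ be the first vertex of $C$ in the enumeration. For each $i$, choose a vertex $v_i\in C$ adjacent to a vertex owned by $\eta_i$, and a $\delta_C$-geodesic from $v$ to $v_i$. Let $\Sigma$ consist of $v$ and the terms of these geodesics. Create a supernode $\eta_{m+1}$ with domain $C$ and skeleton $\Sigma$, and append it to the list.

Let $\cq$ consist of the trivial path $v$ and, for any two consecutive terms of one of the geodesics, a thread in $H[C]$ joining them. Apply Lemma~\ref{lem:absorb} with $U=C$, $F=\Sigma$ and $\sigma=1$, and put $\gamma=\pi$ on $N$. The set $N$ is connected and contains every $v_i$. Hence \ref{I2} is preserved and $m+1\le t-1$. Since $8t\le\rho_{m+1}\le\rho_1$, so are \ref{I1} and \ref{I3}.

\medskip
\textbf{Deletion.} Otherwise, choose $j$ such that $\eta_j$ owns no neighbour of $C$. For $j<i\le m$, let $\cq_i$ be the set of threads whose first vertex is a neighbour of $C$ owned by $\eta_i$, and whose other vertices lie in $C$. By the invariants, each such thread lies in $H[U_i]$, within $\delta_{U_i}$-distance $\rho_i+1$ of a single vertex of $\Sigma_i$.

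We assign all vertices of these threads in stages $i=j+1,\dots,m$, in this order. At stage $i$, apply Lemma~\ref{lem:absorb} to $U_i$, $\Sigma_i$ and $\cq_i$, with $\sigma=\rho_i+1$ and with $F$ the set of vertices assigned so far. Put $\gamma(z)=\gamma(\pi(z))$ for $z\in N\setminus F$. After the last stage, delete $\eta_j$ from the list.

The fibres of $\pi$ are connected, so clusters and owned sets stay connected, and \ref{I2} is clearly preserved. We claim that after stage $i$, every assigned vertex $z\in C$ is owned by some $\eta_h$ with $j<h\le i$, and
\begin{equation}\label{eq:radius}
\delta_{U_h}(z,\gamma(z))\le\rho_h+\sum_{l=h}^{i}8t(\rho_l+1).
\end{equation}
By induction on $i$, it suffices to consider a vertex $z$ assigned at stage $i$. Then $\pi(z)$ is either a neighbour of $C$ owned by $\eta_i$, or a vertex of $C$ assigned at an earlier stage. By \ref{I3} or by induction, respectively, $\pi(z)$ is owned by some $\eta_h$ with $j<h\le i$, and satisfies \eqref{eq:radius} with the summand $l=i$ omitted. As $U_h\supseteq U_i$, we obtain from \eqref{eq:mono} that $\delta_{U_h}(z,\pi(z))\le8t(\rho_i+1)$. This proves the claim.

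Since $\rho_l\ge40$ and $\rho_{l+1}\le\rho_l/40$, we have $\sum_{l=h}^i(\rho_l+1)\le2\rho_h$. So the right-hand side of \eqref{eq:radius} is at most $(16t+1)\rho_h\le\rho_{h-1}\le\rho_1$, and \ref{I1} is preserved. In the new list $\eta_h$ has position $h-1$, so \ref{I3} holds for the newly assigned vertices. Any other neighbour of a new room inside $C$ is a neighbour of $C$. Its owner is still on the list, in the same or an earlier position, so \ref{I3} holds for it too.

\medskip
Each deletion shortens the list. Hence the first unassigned vertex of $H$ is assigned within the next $t$ rounds, and every vertex is assigned eventually. The final clusters are increasing unions of connected sets. They form a partition $\ck$ of $V(H)$ into connected sets, which satisfies \ref{P1} by \ref{I1} and \eqref{eq:mono}.

\subsection{Proof of \ref{P2}}

From now on, ownership refers to the final assignment. Let $Q$ be a thread, and consider the first round in which an owner of a vertex of $Q$ is created. At the start of that round no vertex of $Q$ is assigned, so $Q$ lies in one room. The domain of any such owner created in that round meets $Q$, and hence is this room. Thus $Q$ has a unique oldest owner $\xi(Q)$, and $V(Q)\subseteq U_{\xi(Q)}$.

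If $Q$ meets the clusters of two centres $x,y\in\Sigma_{\xi(Q)}$, then $\delta_{U_{\xi(Q)}}(x,y)\le a+1$ by \ref{I1}. So each geodesic of the skeleton contains at most $a+2$ such centres, and
\begin{equation}\label{eq:few}
Q\text{ meets at most }\beta\text{ clusters owned by }\xi(Q).
\end{equation}

Consider a sequence $Q=Q_1,\dots,Q_s$ in which each $Q_{i+1}$ is a subpath of $Q_i$ containing no vertex owned by $\xi_i:=\xi(Q_i)$. We claim that
\begin{equation}\label{eq:depth}
s\le t-1 .
\end{equation}
The supernodes $\xi_1,\dots,\xi_s$ are created in strictly increasing rounds. Fix a vertex $v$ of $Q_s$. It lies in all their domains. Hence it is still unassigned at the start of the round creating $\xi_s$, and each $\xi_i$ is appended at its creation to the list of the room containing $v$. As lists have length at most $t-1$, it suffices to show that no $\xi_i$ with $i<s$ is deleted from the list of a room $C\ni v$ before $\xi_s$ is created.

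Suppose that this happens. A move only gives vertices to members of the updated list, and a deleted supernode never returns. So $\xi_i$ owns no vertex of $C$, and $Q_i$ is not contained in $C$. Therefore $Q_i$ has a subpath from a neighbour $w$ of $C$ to $v$ whose other vertices lie in $C$. By \ref{I3}, the owner of $w$ is on the list of $C$. It is not $\xi_i$, which owns no neighbour of $C$. As $\xi_i$ is the oldest owner on $Q_i$, the owner of $w$ comes after $\xi_i$ in the list. But then the deletion move assigns all vertices of our subpath, including $v$. This contradiction proves \eqref{eq:depth}.

Call the largest possible $s$ the \emph{depth} of $Q$. We show by induction on $s$ that if $Q$ has depth at most $s$, then the clusters of its ends are joined by a walk in $H/\ck$ with at most $(\beta+1)^s-1$ vertices. For $s=0$ this is vacuous. For $s\ge1$, traverse $Q$. On reaching a cluster $K$ owned by $\xi(Q)$, mark the subpath from there to the last vertex of $Q$ in $K$, and continue from the following vertex. By \eqref{eq:few}, at most $\beta$ subpaths are marked, and each has both ends in one cluster. What remains of $Q$ consists of at most $\beta+1$ subpaths. They contain no vertex owned by $\xi(Q)$, so they have depth at most $s-1$. Concatenating, we obtain a walk with at most
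\[
\beta+(\beta+1)\bigl((\beta+1)^{s-1}-1\bigr)=(\beta+1)^s-1
\]
vertices. By \eqref{eq:depth}, this proves \ref{P2}, and hence Proposition~\ref{prop:partition} and Theorem~\ref{thm:minor}. \qed

\section{Cover-intersection graphs and foldings}\label{sec:fold}

In this section we prove Theorem~\ref{thm:rep}, and then combine it with Section~\ref{sec:minor} to obtain our characterisations.

\subsection{Folding}

It is noted in \cite[Remark 6.11]{GM} that a graph can be recovered from itself in two steps: cover it by its vertices and edges, and then cover the result by one clique for each original vertex. Admitting some paths of length two in the first cover gives much more.

\begin{lemma}\label{lem:two}
Let $q:X\to Y$ be a morphism which is surjective on vertices. Suppose that
\begin{enumerate}[label=\rm(\alph*)]
\item each fibre $q^{-1}(y)$ is connected in $X^2$; and
\item each edge of $Y$ has the form $q(u)q(v)$ with $d_X(u,v)\le2$.
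\end{enumerate}
Then $Y\in\CIG^2(X)$.
\end{lemma}
\begin{proof}
Call a path of length $0$, $1$ or $2$ in $X$ \emph{good} if the images of its ends are equal or adjacent. As $q$ is a morphism, the images of any two vertices of a good path are equal or adjacent, and all paths of length $0$ or $1$ are good. So the good paths form a cover of $X$. Let $Z$ be its intersection graph. For $y\in V(Y)$, let $Z_y$ be the subgraph of $Z$ induced by the good paths that meet $q^{-1}(y)$.

Each member of $Z_y$ equals, or is adjacent to, a trivial path in $q^{-1}(y)$. If $u,v\in q^{-1}(y)$ are at distance at most $2$, then a shortest path between them is good and belongs to $Z_y$. Hence $Z_y$ is connected, by (a). Every good path belongs to some $Z_y$, and if two good paths share a vertex $x$, then the edge between them lies in $Z_{q(x)}$. Thus $(Z_y)$ is a cover of $Z$.

Let $y\ne y'$. If $Z_y$ meets $Z_{y'}$, then a good path meets both fibres, and so $yy'\in E(Y)$. Conversely, if $yy'\in E(Y)$, then (b) provides a good path meeting both fibres. So the intersection graph of $(Z_y)$ is $Y$.
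\end{proof}

Let $\varphi:X_0\to G$ be a morphism. We call $\varphi(x)$ the \emph{label} of $x$, and we call the sequence of labels along a walk its \emph{trace}. The \emph{fold} of $X_0$ is its quotient $X_1$ by the equivalence relation generated by the pairs of equally labelled vertices at distance at most $2$. Two distinct classes are adjacent in $X_1$ if an edge of $X_0$ joins them. This is a simultaneous version of the foldings of Stallings \cite{Stallings}. The labels descend to a morphism $X_1\to G$, so we can fold repeatedly to obtain $X_2,X_3,\dots$. Each quotient map $X_i\to X_{i+1}$ satisfies the hypotheses of Lemma~\ref{lem:two}, and therefore
\begin{equation}\label{eq:foldcig}
X_i\in\CIG^{2i}(X_0).
\end{equation}

\begin{lemma}\label{lem:zip}
If two walks of length $\ell$ in $X_i$ have the same first vertex and the same trace, then their last vertices have the same image in $X_{i+\ell}$.
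\end{lemma}
\begin{proof}
Let the walks be $u_0\dots u_\ell$ and $v_0\dots v_\ell$. If $u_j$ and $v_j$ have the same image in $X_{i+j}$, then the images of $u_{j+1}$ and $v_{j+1}$ there are equally labelled and at distance at most $2$. So the next fold identifies them.
\end{proof}

The following is our key lemma.

\begin{lemma}\label{lem:key}
Let $r\ge1$ be an integer and $\varphi:X\to G$ a morphism. Let $(R_g)_{g\in V(G)}$ be a cover of $X$ which satisfies \ref{R1}, and such that $\varphi(V(R_g))\subseteq B_G(g,r)$ for every $g$. Then $G\in\CIG^{6r+2}(X_0)$ for some graph $X_0$ obtained from $X$ by attaching cycles of length $2r+1$.
\end{lemma}

We postpone its proof until we have derived Theorem~\ref{thm:rep}. For the logarithmic bound we need one more fact. Its second assertion is a special case of \cite[Lemma 6.10]{GM}, for which there is a short direct argument.

\begin{lemma}\label{lem:square}
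If $Y\subseteq Y'\subseteq Y^2$, then $Y'\in\CIG^2(Y)$ and $Y\in\SCIG^2(Y')$.
\end{lemma}
\begin{proof}
For the first assertion, apply Lemma~\ref{lem:two} to the identity $Y\to Y'$.

For the second, start with the family consisting of a one-vertex graph $T_v$ for each $v\in V(Y)$ and a one-edge graph $T_e$ for each $e\in E(Y)$. For each $xy\in E(Y')\setminus E(Y)$, choose a common neighbour $z$ of $x$ and $y$ in $Y$. Subdivide $xy$ by a new vertex $m$, add the edge $xm$ to $T_{xz}$, and add the edge $ym$ to $T_{yz}$. This produces a cover of a subdivision of $Y'$. Let $Z$ be its intersection graph.

The only two members containing $m$ also share $z$. So two members meet if and only if they share a vertex of $Y$. Consequently $Z$ is covered by the cliques $Z_v$, $v\in V(Y)$, where $Z_v$ consists of the members containing $v$. For $u\ne v$, the cliques $Z_u$ and $Z_v$ meet exactly when $uv\in E(Y)$.
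\end{proof}

\subsection{Proof of Theorem \ref{thm:rep}}

We begin with the lower bounds. Every graph in $\CIG^1(\cx)$ has a $1$-representation in a member of $\cx$. By Lemma~\ref{lem:ops}(ii), every graph in $\CIG^n(\cx)$ has an $n$-representation in a member of $\cx$, and so $k\le\cig_\cx(G)$. Next, the balls of radius $1$ form a $2$-representation of any graph in itself. By Lemma~\ref{lem:ops}, one step with subdivisions turns a $j$-representation into a $(3j+3)$-representation. Hence $G\in\SCIG^n(\cx)$ implies $k\le(7\cdot3^n-3)/2\le4\cdot3^n$.

\medskip
For the upper bounds we may assume that $k<\infty$. Fix a $k$-representation $(R_g)$ of $G$ which is a cover of some $H\in\cx$.

Its intersection graph $S$ lies in $\CIG^1(\cx)$ and satisfies $G\subseteq S\subseteq G^k$. Put $\ell=\lceil\log_2k\rceil$ and $S_i=S\cup G^{2^i}$. Then $S_i\subseteq S_{i+1}\subseteq S_i^2$, so Lemma~\ref{lem:square} applies to any two consecutive graphs in the sequence
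\[
S=S_0,\ S_1,\ \dots,\ S_\ell=G^{2^\ell},\ G^{2^{\ell-1}},\ \dots,\ G^2,\ G .
\]
This shows that $\scig_\cx(G)\le4\ell+1$.

\medskip
Now suppose that $\cx$ is flexible. For each vertex $x$ of $H$ choose $\varphi(x)\in V(G)$ with $x\in R_{\varphi(x)}$. For each edge $e=xy$ of $H$ choose $g_e\in V(G)$ with $e\in E(R_{g_e})$. By \ref{R2}, both $\varphi(x)$ and $\varphi(y)$ are within distance $k$ of $g_e$. Replace $e$ by a path of length $2k$, and label its vertices along a walk in $G$ which goes from $\varphi(x)$ to $g_e$ in $k$ steps and then to $\varphi(y)$ in $k$ steps. This defines a subdivision $X\in\cx$ of $H$ and a morphism $\varphi:X\to G$.

The corresponding subdivisions $R'_g$ of the $R_g$ form a cover of $X$ satisfying \ref{R1}. By \ref{R2}, we have $d_G(g,\varphi(x))\le k$ for every vertex $x$ of $R_g$, and $d_G(g,g_e)\le k$ for every edge $e$ of $R_g$. Every label on $R'_g$ is within distance $\lfloor k/2\rfloor$ of one of these. Thus Lemma~\ref{lem:key} applies with $r=k+\lfloor k/2\rfloor$. The graph $X_0$ it provides lies in $\cx$, and so $\cig_\cx(G)\le6r+2\le9k+2$. \qed

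\subsection{Proof of Lemma \ref{lem:key}}

We attach enough cycles for $r+1$ folds to produce a copy of $G$. Another $2r$ folds then collapse everything else onto that copy.

\medskip
\textbf{Step 1: attaching cycles.} For every $x\in V(X)$ and every closed walk $W$ of length $2r+1$ in $G$ starting at $\varphi(x)$, attach a cycle of length $2r+1$ at $x$. Label it so that going round it from $x$, in a chosen direction, has trace $W$. Only countably many cycles are attached. Let $X_0$ be the resulting graph. The labels define a morphism $X_0\to G$, and we let $X_1,X_2,\dots$ be the successive folds.

For each $g\in V(G)$ and $x\in V(R_g)$, fix a walk $W_{x,g}$ of length exactly $r$ in $G$ from $\varphi(x)$ to $g$. An \emph{$(x,g)$-tip} is the last vertex of a walk in $X_0$ which starts at $x$ and has trace $W_{x,g}$. Every $(x,g)$-tip has label $g$. At least one exists, since $W_{x,g}$ extends to a closed walk of length $2r+1$ by pausing once and returning.

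\medskip
\textbf{Step 2: the vertices of $G$.} Fix $g$. We claim that all $(x,g)$-tips, for all $x\in V(R_g)$, have the same image in $X_{r+1}$. For fixed $x$ this follows from Lemma~\ref{lem:zip}. As $R_g$ is connected, it remains to consider an edge $xy$ of $R_g$.

Let $W$ be the closed walk which steps from $\varphi(x)$ to $\varphi(y)$, follows $W_{y,g}$, and returns along the reverse of $W_{x,g}$. It has length $2r+1$. On the cycle attached at $x$ for $W$, let $z$ be the vertex reached after $r+1$ steps. Going round in the opposite direction shows that $z$ is an $(x,g)$-tip. Let $z'$ be any $(y,g)$-tip. The first $r+1$ steps round the cycle have the same trace as the walk which takes the edge $xy$ and continues to $z'$ with trace $W_{y,g}$. By Lemma~\ref{lem:zip}, $z$ and $z'$ have the same image in $X_{r+1}$. This proves the claim.

Denote the common image by $\psi(g)\in V(X_{r+1})$. Its label is $g$.

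\medskip
\textbf{Step 3: the edges of $G$.} Let $gh\in E(G)$. By \ref{R1} there is a vertex $x$ in $R_g\cap R_h$. Consider the closed walk which follows $W_{x,g}$, steps from $g$ to $h$, and returns along the reverse of $W_{x,h}$. The cycle attached at $x$ for this walk contains an $(x,g)$-tip adjacent to an $(x,h)$-tip. Hence $\psi(g)$ and $\psi(h)$ are adjacent, and $\psi:G\to X_{r+1}$ is a morphism.

\medskip
\textbf{Step 4: collapsing the rest.} Every vertex of $X_0$ is within distance $r$ of a vertex of $X$. Every vertex of $X$ lies in some $R_g$, and so is within distance $r$ of a tip. Therefore every vertex $v$ of $X_{r+1}$ is the end of a walk of length $2r$ starting at some $\psi(g_0)$. Let $g_0\dots g_{2r}$ be its trace. By Step 3, $\psi(g_0)\dots\psi(g_{2r})$ is a walk with the same first vertex and the same trace. By Lemma~\ref{lem:zip}, $v$ and $\psi(g_{2r})$ have the same image in $X_{3r+1}$.

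Thus $X_{3r+1}$ has exactly one vertex with each label. The labelling is a bijective morphism $X_{3r+1}\to G$, and its inverse is induced by $\psi$, so it is a morphism too. Hence $X_{3r+1}$ is isomorphic to $G$, and \eqref{eq:foldcig} gives $G\in\CIG^{6r+2}(X_0)$. \qed

\begin{remark}
If $G$ is finite, then each $R_g$ in a representation of $G$ can be shrunk to a finite connected subgraph, keeping one vertex of $R_g\cap R_h$ for every edge $gh$. All graphs used for the upper bounds of Theorem~\ref{thm:rep} are then finite.
\end{remark}

\subsection{Proofs of Theorems \ref{thm:main}, \ref{thm:quant} and \ref{thm:general}}

It suffices to prove Theorem~\ref{thm:general}. Put $k=\rep_\cx(G)$. If $G$ is quasi-isometric to a member of $\cx$, then $k<\infty$ by Lemma~\ref{lem:balls}. Conversely, if $k<\infty$, then $G$ has a $k$-representation covering some $H\in\cx$. As $H$ is $K_t$-minor-free, Corollary~\ref{cor:qi} provides a quasi-isometry $f$ from $G$ to $H/\ck\in\cx$. Both equivalences now follow from Theorem~\ref{thm:rep}.

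Suppose that $\cx$ is flexible and $k<\infty$. For every $g\in V(G)$, attach a new leaf $f'(g)$ to the vertex $f(g)$ of $H/\ck$. The resulting graph $H'$ lies in $\cx$, because a leaf can be obtained by attaching a triangle and deleting a vertex. For $g\ne h$ we have $d_{H'}(f'(g),f'(h))=d_{H/\ck}(f(g),f(h))+2$, so Corollary~\ref{cor:qi} yields
\[
\frac{d_G(g,h)}{k(a+1)}\le d_{H'}(f'(g),f'(h))\le(2b+2)\,d_G(g,h).
\]
Write $D=D_\cx(G)$ and $c=8(a+1)(b+1)$. Together with Lemma~\ref{lem:balls}, we have shown that
\[
\frac{4D}{c}\le k\le 2D ,
\]
and by that lemma this also holds if $k=\infty$. Substituting into Theorem~\ref{thm:rep}, and using $D\ge1$, we obtain
\[
D/c\le\cig_\cx(G)\le18D+2\le20D
\qquad\text{and}\qquad
\log_3(D/c)\le\scig_\cx(G)\le4\log_2D+9 ,
\]
as required. \qed

\begin{remark}
Let $G$ have $N$ vertices. Representing each component by a single vertex shows that $\rep_\cp(G)\le N$, so $\cig_\cp(G)\le9N+2$. This order of magnitude is attained. Indeed, let $G$ arise from $K_5$ by replacing each edge by a path of length $3(k+1)$, so that $N=30k+25$. Cut each of these paths into thirds. Let $T_e$ be the middle third for the edge $e$, and let $T_v$ be the union of the thirds at the branch vertex $v$. Two of these subgraphs meet if they correspond to an incident vertex and edge, and are at distance more than $k$ otherwise. Given a $k$-representation of $G$ in $H$, the connected subgraphs $R(T_v)$ and $R(T_e)$, defined as in the proof of Lemma~\ref{lem:ops}, therefore yield a $K_5$ minor of $H$. Hence $\cig_\cp(G)\ge\rep_\cp(G)>k$.
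\end{remark}

\section{Open problems}

Theorem~\ref{thm:rep} determines $\cig_\cx$ only up to a factor of about $9$, which we have not tried to optimise.

\begin{problem}
What is the infimum of the constants $C$ such that $\cig_\cp(G)\le C\rep_\cp(G)+O(1)$ for all graphs $G$?
\end{problem}

Flexibility is sufficient for Theorem~\ref{thm:general}(ii), but we do not know how far it can be weakened.

\begin{problem}
For which minor-closed classes $\cx$ does every graph quasi-isometric to a member of $\cx$ lie in $\bigcup_n\CIG^n(\cx)$?
\end{problem}

\subsection{Forbidding induced minors}

Let $\cx_t$ be the class of $K_t$-minor-free graphs. In \cite[Question 7.2]{GM} it is asked whether the graphs excluding a fixed finite induced minor all lie in $\CIG^n(\cx_t)$, or at least in $\SCIG^n(\cx_t)$, for some $n$ and $t$. By Theorem~\ref{thm:rep}, for $t\ge4$ every $G\in\SCIG^n(\cx_t)$ satisfies $\cig_{\cx_t}(G)\le36\cdot3^n+2$. So allowing subdivisions does not affect whether boundedly many iterations suffice. By Lemma~\ref{lem:balls} and Corollary~\ref{cor:qi}, they suffice exactly when these graphs are uniformly quasi-isometric to $K_t$-minor-free graphs. We do not know whether this is the case, nor whether Theorem~\ref{thm:minor} extends to such graphs.

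\begin{problem}
Let $J$ be a finite graph. Are there $M,A$ such that, whenever $H$ has no induced $J$ minor, every cover-intersection graph of $H$ is $(M,A)$-quasi-isometric to a contraction minor of $H$?
\end{problem}

\end{document}
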